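\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\conf}{C^0_4(S^1)}
\newcommand{\qconf}{\hat{C}^0_4(S^1)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Cusps, Twisting, and the Square-Peg Problem in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

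\begin{abstract}
Cantarella, Denne and McCleary proved that a dense set of smooth embedded circles in $\R^k$ have an odd number of inscribed square-like quadrilaterals, and conjectured that every embedded circle has at least one. We disprove the conjecture for every $k\ge3$, and find the exact exponent at which it fails. If the unit tangent has finite $p$-variation with $p\le 1+\sqrt3$, then the number of square-like quadrilaterals inscribed in cyclic order, counted with multiplicity, is odd or infinite. For every $p>1+\sqrt3$ there is a curve in $\R^3$, smooth except at one cusp, whose unit tangent has finite $p$-variation and which has no inscribed square-like quadrilateral at all. For piecewise $C^{1,\alpha}$ space curves, existence is guaranteed precisely when $\alpha\ge(\sqrt3-1)/2$. We also show that the count is finite and odd for an open, dense and prevalent set of $C^1$ embeddings.
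\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Does every simple closed curve in $\R^k$ pass through the vertices of a quadrilateral with four equal sides and two equal diagonals? Such a quadrilateral is called \emph{square-like}, and it is \emph{inscribed} in a curve when its four distinct vertices lie on that curve. In the plane a square-like quadrilateral is a square, so the case $k=2$ is the square-peg problem of O.~Toeplitz~\cite{Toeplitz}. Its history is surveyed in~\cite{MatschkeSurvey}.

The classical approach, due to L.G.~Schnirel'man~\cite{Schnirelman}, is a parity argument, and it works in any dimension. W.~Stromquist~\cite{Stromquist} found an inscribed square-like quadrilateral on every $C^1$ embedded circle in $\R^k$. J.~Cantarella, E.~Denne and J.~McCleary~\cite{CDM} proved that the number of those inscribed in cyclic order is finite and odd for a dense set of smooth embeddings, and asked whether this holds on a set of full measure. In~\cite{FTC} they deduced existence for curves of finite total curvature without cusps. They also conjectured that every continuous embedding of $S^1$ in $\R^k$ has an inscribed square-like quadrilateral \cite[Conjecture~1]{FTC}.

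In the plane much more is now known. T.~Tao~\cite{Tao} used a conserved area integral to find squares on unions of two graphs with Lipschitz constants less than one. Following the symplectic work of J.E.~Greene and A.~Lobb~\cite{GL}, T.~Asano and Y.~Ike~\cite{AI} found squares, and rectangles of every shape, on all rectifiable Jordan curves. Their theorem even covers curves whose position vector has finite $p$-variation for some $p<2$ \cite{AI2,LiPan}.

We show that space curves behave differently, and we locate the regularity at which the difference appears. Set
\[
p_*=1+\sqrt3=2.732\ldots,\qquad \alpha_*=\frac1{p_*}=\frac{\sqrt3-1}{2}=0.366\ldots.
\]
Our results are as follows.
\begin{compactenum}
\item For an open, dense and prevalent set of $C^1$ embeddings of $S^1$ in $\R^k$, the number of square-like quadrilaterals inscribed in cyclic order is finite and odd (Theorem~\ref{thm:generic}).
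\item Suppose that the unit tangent of an embedded circle in $\R^k$ has one-sided limits everywhere, and finite $p_*$-variation near each cusp. Then this number, counted with multiplicity, is odd or infinite (Theorem~\ref{thm:exist}). This covers all curves of finite total curvature, with or without cusps, and all piecewise $C^{1,\alpha_*}$ curves.
\item For each $\alpha<\alpha_*$ there is a piecewise $C^{1,\alpha}$ embedded circle in $\R^3$, smooth except at one cusp, with no inscribed square-like quadrilateral in any order (Theorem~\ref{thm:counter}). Its unit tangent has finite $(1/\alpha)$-variation.
\end{compactenum}
Thus the conjecture of~\cite{FTC} is false for all $k\ge3$, and the exponents in (2) are optimal.

The argument runs as follows. In Section~\ref{sect:config} we set up the mod~$2$ count and show that quadrilaterals can shrink away only at a cusp. Near a cusp the curve consists of two nearly parallel arcs. In Section~\ref{sect:strip} we solve three of the four equations for a square-like quadrilateral on such a pair of arcs. This leaves a one-parameter family of quadrilaterals and a single function $h$, whose zeros are the square-like ones. For two straight lines in a plane, $h$ is positive when the lines diverge. The parity of the count depends on whether the two arcs can move apart from the cusp while $h$ remains negative.

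In Section~\ref{sect:cusp} we prove an identity which says that $h$ controls the growth of the distance between the arcs, up to a cubic error. The error is quadratic in the oscillation of the tangents and linear in the angle between the arcs. When the tangent has finite $p$-variation, the $p$th power of the oscillation and the $(p+1)$st power of the twisting are integrable. The exponent $p_*$ arises because
\begin{equation}\label{eq:pstar}
\frac2{p_*}+\frac1{p_*+1}=1 .
\end{equation}
In Section~\ref{sect:counter} we show that the error really occurs. We combine a fast oscillation with a slow twist, so that the arcs move apart although $h<0$ throughout. One Taylor expansion is postponed to Appendix~\ref{sect:expansion}.

The twist requires a third dimension. Our results do not settle Toeplitz's problem for continuous plane curves, which is now the only open case of the conjecture.

\section{Configuration Spaces and the Parity Count}\label{sect:config}

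In this section we describe the count of Schnirel'man in a form that applies to nonsmooth curves. Both the quotient by cyclic relabeling and the deformation to an ellipse through extra dimensions are standard; see \cite{CDM} and \cite[Section~2.2]{Matschke}.

\subsection{Square-like quadrilaterals}
Any four points of $\R^k$ can be written uniquely as
\begin{equation}\label{eq:vertices}
\begin{aligned}
\bfp_1&=M-X+Y-Z, &\qquad \bfp_2&=M+X+Y+Z,\\
\bfp_4&=M-X-Y+Z, & \bfp_3&=M+X-Y-Z.
\end{aligned}
\end{equation}
The sides of $\bfp_1\bfp_2\bfp_3\bfp_4$ are the vectors $2(X\pm Z)$ and $2(Y\pm Z)$, and the diagonals are $2(X\pm Y)$. So the quadrilateral is square-like exactly when $X\ne0$ and
\[
F=\bigl(X\cdot Y,\ X\cdot Z,\ |X|^2-|Y|^2,\ Y\cdot Z\bigr)
\]
vanishes. At such a point $F$ is a submersion, as we see by varying each of $X$ and $Z$ in the directions $X$ and $Y$.

\begin{remark}\label{rmark:shape}
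The diagonals of a square-like quadrilateral are perpendicular. Any three of its vertices form an isosceles triangle with base $2\sqrt2|X|$ and legs at least $2|X|$, so this triangle has no obtuse angle.
\end{remark}

Let $\conf$ be the open manifold of $4$-tuples of distinct points in cyclic order on $S^1$, and let $\qconf$ be its quotient by cyclic relabeling. This free $\Z/4\Z$ action sends $(X,Y,Z)$ to $(-Y,X,-Z)$, so it transforms $F$ linearly. For a continuous embedding $\gamma\colon S^1\hookrightarrow\R^k$, evaluating $F$ at $\bfp_i=\gamma(s_i)$ therefore gives a section $F_\gamma$ of a fixed rank~$4$ vector bundle over $\qconf$.

\begin{definition}
Let $\Sigma(\gamma)\subset\qconf$ be the zero set of $F_\gamma$, that is, the set of square-like quadrilaterals inscribed in $\gamma$ in cyclic order. When $\Sigma(\gamma)$ is compact, let $N(\gamma)\in\Z/2\Z$ be the mod~$2$ intersection number of $F_\gamma$ with the zero section.
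\end{definition}

We use the usual properties of this number \cite[Chapter~5]{Hirsch}. It is unchanged by a homotopy whose zeros stay in a compact set. It is the sum of the contributions of disjoint open sets covering the zeros, and in a chart such a contribution is a Brouwer degree mod~$2$. The \emph{multiplicity} of an isolated zero is its local degree. A zero is \emph{nondegenerate} if $F_\gamma$ is $C^1$ nearby and has invertible derivative there, and then it contributes~$1$. Since $F$ is a submersion along its zero set, nondegeneracy is the transversality condition of~\cite{CDM}.

\subsection{Curves without cusps}

\begin{definition}
An embedding $\gamma\colon S^1\hookrightarrow\R^k$ is \emph{regulated} if it is the indefinite integral of a function $\gamma'$ which has nonzero left and right limits at every point. We take all such derivatives to be right-continuous. Let $T=\gamma'/|\gamma'|$ be the unit tangent. A point $s$ is a \emph{cusp} if $T(s+)=-T(s-)$.

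A function $f$ has \emph{finite $p$-variation} on an interval $I$ if
\[
\Var_p(f;I)=\sup\sum_i|f(t_{i+1})-f(t_i)|^p<\infty,
\]
where the supremum is over finite increasing sequences in $I$.
\end{definition}

A regulated curve has finitely many cusps. A function of finite $p$-variation has one-sided limits, and has finite $q$-variation for every $q\ge p$. The curves of finite total curvature are the rectifiable curves for which $T$ has finite $1$-variation~\cite{Sullivan}. We call a curve \emph{piecewise $C^{1,\alpha}$} if it is a finite concatenation of compact $C^{1,\alpha}$ arcs with nonvanishing derivative. Its unit tangent then has finite $(1/\alpha)$-variation.

\begin{lemma}\label{lem:limit}
Suppose that embeddings $\gamma_j$ converge uniformly to an embedding $\gamma$, and that $4$-tuples $\bfs_j$ representing points of $\Sigma(\gamma_j)$ converge in $(S^1)^4$.
\begin{compactenum}
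\item The limit either represents a point of $\Sigma(\gamma)$, or has the form $(s,s,s,s)$.
\item In the second case, if the curves are regulated and $\gamma_j'\to\gamma'$ uniformly near $s$, then $s$ is a cusp of $\gamma$.
\end{compactenum}
\end{lemma}

\begin{proof}
The limiting quadrilateral has equal sides. If their length is zero, the four parameters coincide. Otherwise the four gaps between consecutive parameters are positive, and the limit lies in $\conf$. This proves (1).

For (2), suppose that $s$ is not a cusp. Then the segment from $\gamma'(s-)$ to $\gamma'(s+)$ misses the origin, and the cone over it is planar and contains no pair of opposite unit vectors. Relabel so that the four parameters are in increasing order near $s$. Difference quotients of $\gamma_j$ between these parameters approach the segment. Along a subsequence, the directions of the first three sides therefore converge to unit vectors $u_1,u_2,u_3$ in the cone. Since the fourth side has the same length as the others, $|u_1+u_2+u_3|=1$. Regarding the $u_i$ as complex numbers, we obtain
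\[
0=|u_1+u_2+u_3|^2-1=\frac{(u_1+u_2)(u_2+u_3)(u_3+u_1)}{u_1u_2u_3}.
\]
So two of them are opposite, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nocusp}
If $\gamma$ is regulated and has no cusps, then $\Sigma(\gamma)$ is compact and $N(\gamma)=1$.
\end{proposition}

\begin{proof}
Let $\iota\colon S^1\hookrightarrow\R^2$ be an ellipse with unequal axes. By \cite[Section~4.4]{CDM}, it has exactly one inscribed square, and this square is nondegenerate. So $N(\iota)=1$. The curves $\gamma_\lambda=((1-\lambda)\gamma,\lambda\iota)$ in $\R^{k+2}$, for $0\le\lambda\le1$, are regulated embeddings without cusps. By Lemma~\ref{lem:limit}, the union of the sets $\Sigma(\gamma_\lambda)$ is compact. Hence $N(\gamma)=N(\iota)$.
\end{proof}

We can already answer the question about full measure raised in~\cite{CDM}. Let $\mathcal P$ be the $5k$-dimensional space of $\R^k$-valued trigonometric polynomials of degree at most~$2$.

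\begin{theorem}\label{thm:generic}
Let $\mathcal G$ be the set of $C^1$ embeddings $\gamma\colon S^1\hookrightarrow\R^k$ for which $\Sigma(\gamma)$ consists of an odd number of nondegenerate points. Then $\mathcal G$ is $C^1$-open. For every $C^1$ map $\gamma\colon S^1\to\R^k$, and almost every $P\in\mathcal P$ for which $\gamma+P$ is a $C^1$ embedding, we have $\gamma+P\in\mathcal G$.
\end{theorem}

In particular, for $1\le m\le\infty$ the set $\mathcal G$ is open and dense among $C^m$ embeddings, and it is prevalent among them in the sense of~\cite{HSY}.

\begin{proof}
By Proposition~\ref{prop:nocusp}, a $C^1$ embedding lies in $\mathcal G$ as soon as all of its zeros are nondegenerate. If $\gamma_j\to\gamma\in\mathcal G$ in $C^1$, then by Lemma~\ref{lem:limit} the sets $\Sigma(\gamma_j)$ accumulate only on $\Sigma(\gamma)$. Since $F_{\gamma_j}\to F_\gamma$ in $C^1$, they consist of nondegenerate points for large $j$. So $\mathcal G$ is open.

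Elements of $\mathcal P$ take arbitrary values at four distinct points. Hence $(\bfs,P)\mapsto F_{\gamma+P}(\bfs)$ is a $C^1$ submersion at each of its zeros for which $\gamma+P$ is an embedding. These zeros form a $C^1$ manifold of dimension $5k$. By Sard's theorem, which holds for $C^1$ maps between manifolds of equal dimension, almost every $P$ is a regular value of the projection of this manifold to $\mathcal P$. For such $P$ all zeros of $F_{\gamma+P}$ are nondegenerate.
\end{proof}

\section{Balanced Quadrilaterals on a Strip}\label{sect:strip}

In this section we study quadrilaterals on two nearly parallel arcs. We write $\R^k=\R\times\R^{k-1}$. Here and in Section~\ref{sect:cusp} the constants in $O(\cdot)$ are absolute, and $\eta_0>0$ is an absolute constant, chosen small enough for the finitely many estimates in which it appears.

\begin{definition}
Let $0<\eta\le\eta_0$. A \emph{strip of slope $\eta$} over an interval $I$ is a pair of \emph{arms}
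\[
\gamma_\pm(t)=\bigl(t,\ c(t)\pm v(t)\bigr),\qquad t\in I,
\]
where $c,v\colon I\to\R^{k-1}$ are $\eta$-Lipschitz. Its \emph{half-width} is $w=|v|$. The \emph{window} at $t$ is the interval $I_t=(t-3w(t),t+3w(t))$. We call $t$ \emph{admissible} if $w(t)>0$ and the closure of $I_t$ lies in the interior of~$I$.
\end{definition}

\begin{definition}
A \emph{crossing quadrilateral centered at $t$} is one of the form
\begin{equation}\label{eq:crossing}
\begin{aligned}
\bfp_1&=\gamma_+(t-x+y-z), &\qquad \bfp_2&=\gamma_+(t+x+y+z),\\
\bfp_4&=\gamma_-(t-x-y+z), & \bfp_3&=\gamma_-(t+x-y-z),
\end{aligned}
\end{equation}
with $x>|z|$. It is \emph{balanced} if $X\cdot Y=X\cdot Z=0$ and $|X|=|Y|$.
\end{definition}

The condition $x>|z|$ says that $\bfp_1$ precedes $\bfp_2$ on one arm and that $\bfp_4$ precedes $\bfp_3$ on the other. Comparing with~\eqref{eq:vertices}, we may write $X=(x,\bar X)$, $Y=(y,\bar Y)$ and $Z=(z,\bar Z)$.

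\begin{lemma}\label{lem:balanced}
For each admissible $t$ there is exactly one balanced crossing quadrilateral centered at $t$. It satisfies
\[
x=(1+O(\eta))\,w(t),\qquad y,z=O(\eta w(t)),\qquad \bar Y=v(t)+O(\eta w(t)),
\]
and $x,y,z$ are locally $O(\eta)$-Lipschitz functions of $t$.
\end{lemma}

\begin{proof}
The vectors $2(X\pm Z)$ are chords of the arms, so $|\bar X\pm\bar Z|\le2\eta(x\pm z)$. Thus every crossing quadrilateral has
\[
|\bar X|,|\bar Z|\le2\eta x,\qquad \bar Y=v(t)+O\bigl(\eta(x+|y|)\bigr).
\]
It is balanced if and only if
\begin{equation}\label{eq:fixed}
x=\sqrt{|\bar Y|^2+(\bar X\cdot\bar Y/x)^2-|\bar X|^2},\qquad
y=-\frac{\bar X\cdot\bar Y}{x},\qquad z=-\frac{\bar X\cdot\bar Z}{x}.
\end{equation}
In that case $|\bar Y|\le|X|\le2x$, so $y,z=O(\eta x)$, and then $x=w(t)+O(\eta x)$. This gives the stated estimates, and shows that any solution lies in the interior of the box
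\[
B_t=\{(x,y,z): |x-w(t)|,\ |y|,\ |z|\le w(t)/4\}.
\]
The functions $\bar X,\bar Y,\bar Z$ are $O(\eta)$-Lipschitz in $(t,x,y,z)$. On $B_t$, the right-hand sides of~\eqref{eq:fixed} therefore equal $(w(t),0,0)+O(\eta w(t))$ and are $O(\eta)$-Lipschitz in $(x,y,z)$, and locally in~$t$. The contraction mapping principle finishes the proof.
\end{proof}

\begin{definition}
For the balanced quadrilateral centered at $t$, set $r(t)=|X|=|Y|$. Its \emph{defect} is
\[
h(t)=\frac{Y\cdot Z}{r^2}=\frac{|\bfp_2-\bfp_3|^2-|\bfp_1-\bfp_4|^2}{16r^2}.
\]
\end{definition}

The defect is continuous, is unchanged by scaling, and depends only on the part of the strip over~$I_t$. It vanishes exactly when the quadrilateral is square-like. Note also that $r=(1+O(\eta))w$.

Now suppose that $c'$ and $v'$ have one-sided limits everywhere. Define
\[
\omega(t)=\osc(c';I_t)+\osc(v';I_t),\qquad \rho(t)=|v'(t)|+\omega(t),
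\]
where $\osc(f;I_t)$ is the diameter of $f(I_t)$. Both are $O(\eta)$, and $\omega$ is lower semicontinuous.

\begin{lemma}\label{lem:firstorder}
At every admissible $t$ we have $|Z|=O(\rho r)$ and
\[
h=\frac{v\cdot v'}{w}+O(\omega+\eta\rho).
\]
\end{lemma}

\begin{proof}
We have $\bar X\pm\bar Z=(x\pm z)\bigl(c'(t)\pm v'(t)+O(\omega)\bigr)$, so $\bar Z=xv'+zc'+O(\omega x)$. By~\eqref{eq:fixed}, $|z|\le2\eta|\bar Z|$. It follows that $\bar Z=O(\rho x)$ and $Z/r=(0,v')+O(\omega+\eta\rho)$. Now take the dot product with $Y/r=(0,v/w)+O(\eta)$.
\end{proof}

\section{Curves with Cusps}\label{sect:cusp}

In this section we show that a cusp does not change the parity of the count, provided the tangent has finite $p_*$-variation there. Most of the work goes into finding the sign of the defect.

\subsection{An almost conserved quantity}
For squares moving along plane curves there is an exactly conserved area, which was used by R.N.~Karasev~\cite{Karasev} and by Tao~\cite{Tao}. The next proposition is modeled on their idea. In place of an area, we integrate the squared distance between the arms over the slices perpendicular to $X$. A dot denotes a derivative with respect to the center~$t$.

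\begin{proposition}\label{prop:identity}
Suppose that $c'$ and $v'$ have one-sided limits everywhere. On the set of admissible $t$ there is a locally Lipschitz function $\Psi=\log w+O(1)$ such that, almost everywhere,
\[
r\dot\Psi=(1+O(\eta))\,h+O(\omega^2\rho).
\]
\end{proposition}

\begin{proof}
Put $e=X/r$, $u=Z/r$ and $\nu=\dot M\cdot e$. Both $e$ and $\dot M$ equal $(1,0)+O(\eta)$, so $\nu=1+O(\eta)$. By Lemma~\ref{lem:firstorder}, $u=O(\rho)$.

We first bound $\dot e$ and $\dot u$. Since $X\perp Z$, the unit vectors along $\bfp_2-\bfp_1$ and $\bfp_3-\bfp_4$ are $U_\pm=(e\pm u)/\sqrt{1+|u|^2}$. The endpoints of these chords move with bounded speed along the arms, whose unit tangents over $I_t$ are within $O(\omega)$ of $U_\pm$. Hence $\dot U_\pm=O(\omega/r)$. From $e=(U_++U_-)/|U_++U_-|$ and $u=(U_+-U_-)/|U_++U_-|$ we get
\begin{equation}\label{eq:edot}
\dot e,\ \dot u=O(\omega/r).
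\end{equation}

For $|\xi|\le2r$, the hyperplane $\{P:(P-M)\cdot e=\xi\}$ meets each arm exactly once, at a point over~$I_t$. Write these two points as
\[
P_\pm(\xi,t)=M+\xi e+K\pm V,\qquad K,V\perp e.
\]
They are locally Lipschitz in $(\xi,t)$. Since $Y,Z\perp e$, the vertices of the quadrilateral are the points with $\xi=\pm r$. At these values, $K=0$ and $V=Y\pm Z$. The slopes $K_\xi\pm V_\xi$ are Lipschitz functions of the unit tangents to the arms, so they oscillate by $O(\omega)$. Thus for $|\xi|\le r$,
\begin{equation}\label{eq:KV}
K=O(\omega r),\qquad V_\xi=u+O(\omega)=O(\rho),\qquad V=Y+\xi u+O(\omega r).
\end{equation}
Define
\[
\Phi=\int_{-r}^{r}|V|^2\,d\xi,\qquad D=\frac{3\Phi}{r^3}-2-2|u|^2,\qquad
\Psi=\log r+\frac13\log D+\frac16|u|^2 .
\]
By~\eqref{eq:KV}, $\Phi=r^3\bigl(2+\frac23|u|^2+O(\omega)\bigr)$. So $D=4+O(\omega)$, and $\Psi=\log w+O(1)$ is locally Lipschitz.

Fix a value of $t$ at which $M,X,Z$ and $\Phi$ are differentiable. For almost every $\xi$ both arms are differentiable at $P_\pm(\xi,t)$. For these $\xi$, implicit differentiation of $(P_\pm-M)\cdot e=\xi$ along the arms gives
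\[
\dot P_\pm=\bigl(\nu-(K\pm V)\cdot\dot e\bigr)\,(e+K_\xi\pm V_\xi).
\]
Subtracting, we find $\dot V=(\nu-K\cdot\dot e)V_\xi-(V\cdot\dot e)(e+K_\xi)$, and therefore
\[
\partial_t|V|^2=\nu\,\partial_\xi|V|^2-2(K\cdot\dot e)(V\cdot V_\xi)-2(V\cdot\dot e)(V\cdot K_\xi).
\]
Dominated convergence allows us to differentiate $\Phi$ under the integral sign. We integrate the last term by parts, using $K=0$ at $\xi=\pm r$. Since $|Y\pm Z|^2=r^2(1+|u|^2\pm2h)$, the result is the exact identity
\begin{equation}\label{eq:exact}
\dot\Phi=2r^2(1+|u|^2)\,\dot r+4\nu r^2h+E,
\end{equation}
where
\[
E=2\int_{-r}^{r}\bigl[(V_\xi\cdot\dot e)(V\cdot K)+(V\cdot\dot e)(V_\xi\cdot K)-(K\cdot\dot e)(V\cdot V_\xi)\bigr]\,d\xi .
\]
Each term of $E$ contains each of $K$, $\dot e$, $V$ and $V_\xi$ once. By \eqref{eq:edot} and~\eqref{eq:KV}, $E=O(r^2\omega^2\rho)$.

Finally, substitute $\Phi=\frac13r^3(D+2+2|u|^2)$ in~\eqref{eq:exact} and divide by $r^3D$. This gives
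\[
\frac{\dot r}{r}+\frac{\dot D}{3D}+\frac{4\,u\cdot\dot u}{3D}=\frac{4\nu}{D}\,\frac hr+O\Bigl(\frac{\omega^2\rho}{r}\Bigr).
\]
As $D=4+O(\omega)$ and $u\cdot\dot u=O(\rho\omega/r)$, the left-hand side is $\dot\Psi+O(\omega^2\rho/r)$.
\end{proof}

\subsection{The sign of the defect at a cusp}
Call a strip over $[0,L]$ \emph{pinched} if $v(0)=0$ and $v(t)\neq0$ for $t>0$. Then $w(t)\le\eta t$, so every $t\in(0,L/2]$ is admissible. Let
\[
G=\{t\in(0,L/2]: |v\cdot v'|\le\tfrac12|v||v'|\}.
\]
This is the set where the arms mostly twist about each other. The next lemma shows that twisting costs one more power than oscillation.

\begin{lemma}\label{lem:integrable}
If a strip is pinched and $c',v'$ have finite $p$-variation on $[0,L]$, where $p\ge1$, then
\[
\int_0^{L/2}\frac{\omega^p}{w}\,dt<\infty\qquad\text{and}\qquad\int_G\frac{|v'|^{p+1}}{w}\,dt<\infty.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the Stieltjes measure of the bounded nondecreasing function
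\[
s\mapsto\Var_p(c';[0,s])+\Var_p(v';[0,s]).
\]
Then $\omega(t)^p\le2^p\mu(\overline{I_t})$. If $s\in\overline{I_t}$, then $w(s)/2\le w(t)\le2w(s)$ and $|t-s|\le6w(s)$. So for fixed $s$, the integral of $1/w(t)$ over all such $t$ is at most~$24$. Fubini's theorem gives the first claim.

For the second, suppose that $|v'-a|\le|a|/100$ on an interval $I'$, for some vector $a\ne0$. On $G\cap I'$ we have $|v\cdot a|\le0.6\,w|a|$. So for $t,t'\in G\cap I'$,
\[
0.99\,|a||t-t'|\le\frac{|(v(t)-v(t'))\cdot a|}{|a|}\le0.6\,(w(t)+w(t'))\le1.2\,w(t)+0.61\,|a||t-t'|.
\]
Hence $|t-t'|\le4w(t)/|a|$. The diameter of $G\cap I'$ is thus at most $8w(t)/|a|$ for each $t\in G\cap I'$, which gives
\begin{equation}\label{eq:piece}
\int_{G\cap I'}\frac{|v'|^{p+1}}{w}\,dt\le 8\cdot2^{p+1}|a|^p .
\end{equation}

Fix $\tau>0$. Starting from $t_0=0$, put $a_j=v'(t_j)$ and
\[
t_{j+1}=\inf\bigl\{t\in(t_j,L): |v'(t)-a_j|>\max(|a_j|,\tau)/100\bigr\},
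\]
and stop when this set is empty. By right-continuity, $t_{j+1}>t_j$ and $|a_{j+1}-a_j|\ge\max(|a_j|,\tau)/100$. So the process stops after finitely many steps, and
\[
\sum_j|a_j|^p\le100^p\Var_p(v';[0,L])+\eta^p.
\]
The points $t_j$ cut $[0,L)$ into half-open intervals. Any $t$ with $|v'(t)|>2\tau$ lies in one for which $|a_j|\ge\tau$, and on that interval \eqref{eq:piece} holds with $a=a_j$. The integral over $G\cap\{|v'|>2\tau\}$ is therefore bounded independently of $\tau$. Now let $\tau\to0$.
\end{proof}

\begin{proposition}\label{prop:sign}
If a strip is pinched and $c',v'$ have finite $p_*$-variation, then there are arbitrarily small $t>0$ with $h(t)>0$.
\end{proposition}

\begin{proof}
Write $p=p_*$, and suppose that $h\le0$ on some interval $(0,t_0]$ with $t_0\le L/2$. Note that $\omega^3\le\omega^p$, since $p<3$. By~\eqref{eq:pstar} and Young's inequality,
\[
\omega^2\rho=\omega^3+\omega^2|v'|\le2\omega^p+|v'|^{p+1}.
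\]
We use this bound on $G$. Off $G$, Lemma~\ref{lem:firstorder} gives $\rho=O(|h|+\omega)$, and so $\omega^2\rho=O(\eta^2|h|+\omega^p)$. In Proposition~\ref{prop:identity}, the term $O(\eta^2|h|)$ is absorbed by $(1+O(\eta))h\le-|h|/2$. Thus, for an absolute constant $C$,
\[
\dot\Psi\le C\,\frac{\omega^p+\mathbf 1_G\,|v'|^{p+1}}{w}\qquad\text{almost everywhere on }(0,t_0].
\]
By Lemma~\ref{lem:integrable}, $\Psi(t_0)-\Psi(t)$ is bounded above as $t\to0$. This is impossible, because $\Psi=\log w+O(1)$ tends to $-\infty$.
\end{proof}

\subsection{Cutting off the cusps}
We can now prove the existence theorem. The idea is to replace each cusp by a corner, and to check that this adds an even number of quadrilaterals.

\begin{theorem}\label{thm:exist}
Let $\gamma\colon S^1\hookrightarrow\R^k$ be a regulated embedding whose unit tangent has finite $(1+\sqrt3)$-variation on a neighborhood of each cusp. Then $\gamma$ has a square-like quadrilateral inscribed in cyclic order. If it has only finitely many, then their number, counted with multiplicity, is odd.
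\end{theorem}

\begin{proof}
We assume that $\Sigma(\gamma)$ is finite, possibly empty, and prove that $N(\gamma)=1$. Choose a relatively compact open set $U\subset\qconf$ containing $\Sigma(\gamma)$. The construction below is made at all cusps simultaneously, and we describe it at one cusp $s_0$.

Take $\gamma(s_0)$ as the origin and $T(s_0+)$ as the first axis. Near $s_0$ the curve is a pinched strip of slope $\eta_0/4$ over a short interval $[0,L]$. We may parametrize it so that $\gamma(s_0\pm t)=\gamma_\pm(t)$. The slope of each arm is a Lipschitz function of $T$, so $c'$ and $v'$ have finite $p_*$-variation. Choose $t_0\le L/2$ so that no configuration in $\overline U$ has all four points within $2t_0$ of $s_0$, and so that these neighborhoods of different cusps are disjoint. Crossing quadrilaterals are in cyclic order, so $h$ has no zero in $(0,t_0]$. By Proposition~\ref{prop:sign}, $h(t_0)>0$.

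For small $a>0$, put $\ell=2w(a)/\eta_0\le a/2$. Delete the part of the strip over $[0,a)$, and on $[a,L]$ replace $v$ by
\[
v^a(t)=\min\Bigl(1,\frac{t-a}{\ell}\Bigr)\,v(t).
\]
On $[a,a+\ell]$ we have $|(v^a)'|\le w/\ell+|v'|\le\eta_0$. So we obtain a strip of slope $\eta_0$ over $[a,L]$ whose arms meet only at $t=a$, and meet there at a nonzero angle. For small $a$ the resulting closed curve $\gamma^a$ is a regulated embedding without cusps. By Proposition~\ref{prop:nocusp}, $N(\gamma^a)=1$. We parametrize $\gamma^a$ to agree with $\gamma$ outside intervals which shrink to the cusps, so that $\gamma^a\to\gamma$ uniformly as $a\to0$.

Let $h^a$ be the defect of the new strip. For small $a$ we have $h^a(t_0)=h(t_0)>0$. As $t$ decreases to $a$, the oscillation $\omega(t)$ of the new strip tends to zero, and both $(v^a)'$ and $v^a/(t-a)$ tend to $v(a)/\ell$. Lemma~\ref{lem:firstorder} gives $h^a(t)=(1+O(\eta_0))\,\eta_0/2+o(1)$. So $h^a>0$ on $(a,a']$ for some $a'\in(a,t_0)$.

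Since $F_\gamma$ has no zeros on $\partial U$, the contribution of $U$ to $N(\gamma^a)$ is $N(\gamma)$ for small $a$. By Lemma~\ref{lem:limit}, the points of $\Sigma(\gamma^a)$ outside $U$ shrink to the cusps as $a\to0$. Consider one of these near $s_0$. Three points on one arm form an obtuse triangle, so by Remark~\ref{rmark:shape} it has exactly two vertices on each arm. After cyclic relabeling it is a balanced crossing quadrilateral, whose center is a zero of $h^a$ in $(a',t_0)$. It therefore lies in the interior of
\[
B=\{(t,x,y,z): a'\le t\le t_0,\ (x,y,z)\in B_t\},
\]
where $B_t$ is the box from the proof of Lemma~\ref{lem:balanced} for the new strip.

Formula~\eqref{eq:crossing} embeds $B$ in $\qconf$ as a closed $4$-cell disjoint from $\overline U$. On $\partial B$, the first three components of $F_{\gamma^a}$ vanish together only at the balanced quadrilaterals centered at $a'$ and $t_0$. At both of these the fourth component is positive. We can thus deform the fourth component linearly to the constant~$1$ without creating zeros on $\partial B$. So $B$ contributes zero to $N(\gamma^a)$, and $N(\gamma)=N(\gamma^a)=1$.
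\end{proof}

\begin{corollary}\label{cor:classes}
An embedded circle in $\R^k$ has an inscribed square-like quadrilateral if it has finite total curvature, or is piecewise $C^{1,\alpha}$ with $\alpha\ge\alpha_*$, or is the image of an injective real-analytic map of $S^1$ (whose derivative may vanish).
\end{corollary}

\begin{proof}
In each case the unit tangent has finite $p_*$-variation. In the last case this is because $\gamma'(s)=(s-s_0)^mg(s)$ near any point $s_0$, with $g$ analytic and $g(s_0)\neq0$. Parametrize by arclength and apply Theorem~\ref{thm:exist}.
\end{proof}

\section{Curves with No Square-like Quadrilateral}\label{sect:counter}

In this section we work in $\R^3=\R\times\C$, with the real dot product on $\C$. We call the plane $\R\times\R$ \emph{horizontal}, so that the \emph{height} of a point is the imaginary part of its second entry. We build a block which widens a strip while its defect stays negative. We then string together infinitely many blocks and close up the result.

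\subsection{A block which widens the strip}
The starting point is the following expansion, which is proved in Appendix~\ref{sect:expansion}. Its error constant depends only on the constants in its hypotheses.

\begin{lemma}\label{lem:expansion}
Let $0<\epsilon\le\delta$, with $\delta$ small. Consider a smooth strip over $\R$ with $v=wn$ and $|n|=1$, where
\[
c',c'',c'''=O(\epsilon),\qquad w-1,\ w',\ w''=O(\epsilon^2),\qquad n'=O(\delta),\qquad n''=O(\delta^2).
\]
Set $q(t)=\frac12(c(t+1)-c(t-1))$ and $\tilde q(t)=\frac12(c'(t+1)+c'(t-1))$, and let $\Pi(t)$ be the orthogonal projection onto $\R n(t)$. Then
\[
4r^2h=w(t+1)^2-w(t-1)^2+S(t)+O(\epsilon^2\delta^2),
\]
where
\begin{equation}\label{eq:S}
S=-2\bigl((q\cdot n)^2\bigr)'+4\,(\Pi'q)\cdot(q-\tilde q).
\end{equation}
\end{lemma}

For a planar strip $\Pi'=0$, and $S$ is a derivative. In space we can make the integral of the second term negative.

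\begin{proposition}\label{prop:block}
Given $0<\eta\le\eta_0$, there are positive constants $\kappa$, $C$ and $\delta_0\le1/100$ with the following property. Whenever $0<\epsilon\le\delta\le\delta_0$, there is a smooth strip of slope $\eta$ over $\R$ such that:
\begin{compactenum}
\item $(c,v)=(0,1)$ for $t\le0$, and $(c,v)=(0,\sqrt{1+\kappa\epsilon^2})$ for $t\ge1/\delta$;
\item on each of the intervals $0\le\delta t\le\frac13$ and $\frac23\le\delta t\le1$, we have $c=0$, and $v$ is real, positive and strictly decreasing;
\item $h(t)<0$ for $\frac14\le\delta t\le\frac34$;
\item $|c|\le1$, $\frac34\le w\le\frac54$, and $|\Im v|\le\eta w$;
\item $|c'|,|c''|\le C\epsilon$, $|v'|\le C\delta$, and $|v''|\le C\delta^2$.
\end{compactenum}
\end{proposition}

\begin{proof}
Fix smooth real functions $\theta$ and $\chi$ with compact support in $(\frac13,\frac23)$, such that $\theta\not\equiv0$, $|\theta|\le\eta$, and $\chi=1$ on the support of $\theta$. In this proof, implied constants may depend on the functions we fix, but not on $\epsilon$, $\delta$ or $t$. Put $A=e^{i\theta}$ and $\zeta=\chi A-A'$, so that
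\[
\zeta\cdot A=\chi,\qquad \zeta\cdot A'=-(\theta')^2 .
\]
With $\sigma=\delta t$, define
\[
n(t)=A(\sigma),\qquad c(t)=\epsilon\,\zeta(\sigma)\sin t .
\]
Below, $\theta,\chi,A,\zeta$ and the coefficients $b_i,g_i,\beta$ are functions of $\sigma$, and their primes denote derivatives in $\sigma$.

We first compute $S$, which does not involve $w$. Taylor's theorem gives
\begin{align*}
q&=\epsilon\,(\zeta\sin1\cos t+\delta\,\zeta'\cos1\sin t)+O(\epsilon\delta^2),\\
\tilde q&=\epsilon\,\zeta\cos1\cos t+O(\epsilon\delta).
\end{align*}
The first remainder also has $t$-derivative $O(\epsilon\delta^2)$. Hence
\[
(q\cdot n)^2=\epsilon^2\Bigl(\tfrac12(\sin1)^2\chi^2\,(1+\cos2t)+\delta\sin1\cos1\;\chi\,(\zeta'\cdot A)\sin2t\Bigr)+O(\epsilon^2\delta^2),
\]
and this may be differentiated once with the same error. Since $\Pi'\zeta\cdot\zeta=2\delta(\zeta\cdot A)(\zeta\cdot A')=-2\delta(\theta')^2$, we also have
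\[
4(\Pi'q)\cdot(q-\tilde q)=-4\epsilon^2\delta\,\sin1\,(\sin1-\cos1)\,(\theta')^2\,(1+\cos2t)+O(\epsilon^2\delta^2).
\]
Substituting in~\eqref{eq:S}, we obtain
\begin{equation}\label{eq:Sblock}
S=\epsilon^2\Bigl(\delta\,b_0+\Re\bigl((b_1+\delta b_2)e^{2it}\bigr)\Bigr)+O(\epsilon^2\delta^2).
\end{equation}
Here $b_1,b_2$ are smooth complex functions of $\sigma$, independent of $\epsilon$ and $\delta$ and compactly supported in $(\frac13,\frac23)$, and
\[
b_0=-(\sin1)^2\,(\chi^2)'-4\sin1\,(\sin1-\cos1)\,(\theta')^2 .
\]
The essential point is that $\sin1>\cos1>0$, so that $\int b_0<0$.

We now choose $w$ to cancel the oscillating part of $S$, and to use up only part of its negative integral. Fix a smooth function $\beta$ which is positive on $(0,1)$, vanishes elsewhere, and has $\int\beta<-\int b_0$. Define
\[
g_0(\sigma)=-\frac12\int_0^\sigma(b_0+\beta),\qquad
g_1=-\frac{b_1}{2i\sin2},\qquad g_2=-\frac{b_2+2g_1'\cos2}{2i\sin2},
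\]
and let $\kappa=g_0(1)>0$. Set
\[
w(t)^2=1+\epsilon^2\Bigl(g_0+\Re\bigl((g_1+\delta g_2)e^{2it}\bigr)\Bigr),\qquad v=wn .
\]
Then, up to an error $O(\epsilon^2\delta^2)$, the difference $w(t+1)^2-w(t-1)^2$ equals
\[
\epsilon^2\Bigl(2\delta g_0'+\Re\bigl((2i(g_1+\delta g_2)\sin2+2\delta g_1'\cos2)\,e^{2it}\bigr)\Bigr)
=-\epsilon^2\Bigl(\delta(b_0+\beta)+\Re\bigl((b_1+\delta b_2)e^{2it}\bigr)\Bigr).
\]
The hypotheses of Lemma~\ref{lem:expansion} hold, and with~\eqref{eq:Sblock} it gives
\[
4r^2h=-\epsilon^2\delta\,\beta(\sigma)+O(\epsilon^2\delta^2).
\]
As $\beta$ has a positive minimum on $[\frac14,\frac34]$, this proves (3) when $\delta_0$ is small. For $\sigma\notin(\frac13,\frac23)$ we have $c=0$, $n=1$, $w^2=1+\epsilon^2g_0$ and $g_0'=-\beta/2$. This proves (1) and (2). Finally, (4), (5) and the bound on the slope follow from the formulas for $c$ and $v$, since $\epsilon\le\delta\le\delta_0$.
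\end{proof}

We call the part of this strip over $[0,1/\delta]$ the \emph{block} with parameters $(\epsilon,\delta)$.

\subsection{Assembling the curve}
Fix a small $\eta\le\eta_0$, and let $\kappa$ and $\delta_0$ be as above. In this subsection the constants in $O(\cdot)$ are again absolute. Suppose that positive numbers $w_j$ (for $j\ge0$) and $\epsilon_j\le\delta_j\le\delta_0$ (for $j\ge1$) satisfy
\begin{equation}\label{eq:sequences}
w_{j-1}^2=(1+\kappa\epsilon_j^2)\,w_j^2,\qquad \sum_{j\ge1}\frac{w_j}{\delta_j}<\infty .
\end{equation}
Put $t_j=\sum_{m>j}w_m/\delta_m$. Scale the block with parameters $(\epsilon_j,\delta_j)$ by the factor $w_j$, and place it over $[t_j,t_{j-1}]$. Its half-width starts at $w_j$ and ends at $w_{j-1}$. By Proposition~\ref{prop:block}(1), consecutive blocks join smoothly. Since $w_j\to0$, setting $c(0)=v(0)=0$ gives a pinched strip of slope $\eta$ over $[0,t_0]$.

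We close this strip with a parabola. Let $\psi\colon\R\to[0,1]$ be smooth, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. For $t\ge t_0$, set $c=0$ and $v=w$, where
\[
w(t)^2=w_0^2-\eta w_0\int_{t_0}^t\psi\Bigl(\frac{s-t_0}{w_0}\Bigr)\,ds ,
\]
and stop when $w$ reaches zero. The two arms now form a simple closed curve $\Gamma$, which is smooth except at the origin and lies within distance $3w_0$ of the first axis. The part of $\Gamma$ over $t\ge t_0+w_0$ is an arc of a horizontal parabola. The part over $[0,\ t_0+w_0/(2\eta)]$ is a strip of slope $\eta$, which we call \emph{the strip of $\Gamma$}.

\begin{lemma}\label{lem:negative}
The strip of $\Gamma$ has $h(t)<0$ at every admissible $t$.
\end{lemma}

\begin{proof}
If $t$ lies in the $j$th block, its window has radius less than $4w_j$. This is at most $1/20$ of the length of that block, and of each neighboring block. So in the middle half of a block the claim is Proposition~\ref{prop:block}(3). For any other admissible $t$, including $t\ge t_0$, the window avoids the middle thirds of all the blocks. On such a window $c=0$, and $v=w$ is real and strictly decreasing. By the intermediate value theorem there is an $x\in(0,2w(t))$ with $2x=w(t+x)+w(t-x)$. With $y=z=0$ this gives the balanced quadrilateral, and
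\[
4r^2h=w(t+x)^2-w(t-x)^2<0.\qedhere
\]
\end{proof}

We must also exclude quadrilaterals which are large, or whose vertices are not in cyclic order. This is why the twisting angle $\theta$ was kept small.

\begin{proposition}\label{prop:none}
The heights of the endpoints of any chord of $\Gamma$ differ by at most $4\eta$ times its length. If $\eta$ is small enough, no four points of $\Gamma$, in any order, form a square-like quadrilateral.
\end{proposition}

\begin{proof}
On each arm the height is a $2\eta$-Lipschitz function of $t$, and it vanishes for $t\ge t_0$. So for the first claim we need only consider points on opposite arms, over $t$ and $t'$ with $t<t_0$. Let $d$ be their distance. Either $|t-t'|\ge w(t)$, or $d\ge2w(t)-2\eta w(t)$. In both cases
\begin{equation}\label{eq:apart}
d\ge w(t).
\end{equation}
The heights differ by at most $2\eta|t-t'|+2|\Im v(t)|\le4\eta d$, as claimed.

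Now suppose that a square-like quadrilateral is inscribed in $\Gamma$, and write it as in~\eqref{eq:vertices}, with $r=|X|=|Y|$. Its perpendicular diagonals are within an angle $O(\eta)$ of horizontal. So the same is true of the plane spanned by $X$ and $Y$. The vector $Z$ is normal to this plane, so its height has absolute value at least $|Z|/2$. Applying the first claim to the side $2(X+Z)$ gives $|Z|/2\le O(\eta)(r+|Z|)$, that is, $|Z|=O(\eta r)$.

As $X$ and $Y$ are orthogonal, their first coordinates satisfy $x^2+y^2\le r^2$. Hence $r^2\le|\bar X|^2+|\bar Y|^2=O(w_0^2)$, and the quadrilateral has diameter $O(w_0)$. It cannot lie on the parabola. If it did it would be a square, and a parabola has no two distinct parallel chords of equal length. So it lies over $[0,t_0+O(w_0)]$. For small $\eta$ it therefore lies on the strip of $\Gamma$, and the first coordinate $t$ of its center is admissible.

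By Remark~\ref{rmark:shape}, each arm contains exactly two vertices. The two chords so formed are nearly parallel, so they are not the diagonals. We may thus label the quadrilateral so that $\bfp_1$ precedes $\bfp_2$ on $\gamma_+$. Then $x+z\ge r/2$ and $z=O(\eta r)$, so $x>|z|$. Our quadrilateral is therefore the balanced crossing quadrilateral centered at $t$, and $h(t)=0$. This contradicts Lemma~\ref{lem:negative}.
\end{proof}

\subsection{Regularity and conclusion}
It remains to choose the parameters.

\begin{theorem}\label{thm:counter}
For every $0<\alpha<(\sqrt3-1)/2$ there is a piecewise $C^{1,\alpha}$ embedded circle in $\R^3$, which is $C^\infty$-smooth except at one cusp, and which has no inscribed square-like quadrilateral. It can be chosen so that all of its chords make an arbitrarily small angle with a fixed plane.
\end{theorem}

\begin{proof}
Take $\eta$ as small as desired. For a large integer $j_0$, let
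\[
w_j=(j+j_0)^{-1/(2\alpha)}.
\]
Define $\epsilon_j$ by the first condition in~\eqref{eq:sequences}, and let $\delta_j=\epsilon_j^{1/(1+\alpha)}$. Up to factors bounded above and below independently of $j$,
\[
\epsilon_j\asymp(j+j_0)^{-1/2}=w_j^\alpha,\qquad \frac{w_j}{\delta_j}\asymp(j+j_0)^{-1/(2\alpha(1+\alpha))}.
\]
So $\epsilon_j\le\delta_j\le\delta_0$ if $j_0$ is large. The condition $\alpha<\alpha_*$ says exactly that $2\alpha(1+\alpha)<1$, so the series in~\eqref{eq:sequences} converges. By Proposition~\ref{prop:none}, the curve $\Gamma$ has nearly horizontal chords and no inscribed square-like quadrilateral.

A function bounded by $a$, with Lipschitz constant $b$, has $\alpha$-H\"older seminorm at most $2a^{1-\alpha}b^\alpha$. On the $j$th block, Proposition~\ref{prop:block}(5) gives
\[
|c'|\le C\epsilon_j,\qquad |c''|\le C\epsilon_j/w_j,\qquad |v'|\le C\delta_j,\qquad |v''|\le C\delta_j^2/w_j .
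\]
The seminorms of $c'$ and $v'$ on that block are thus at most $2C\epsilon_jw_j^{-\alpha}$ and $2C\delta_j^{1+\alpha}w_j^{-\alpha}$. These two numbers are equal, and are bounded independently of $j$. Since $c'$ and $v'$ vanish at the ends of every block, they are $\alpha$-H\"older on all of $[0,t_0]$, with $c'(0)=v'(0)=0$. So $\Gamma$ is piecewise $C^{1,\alpha}$, with a cusp at the origin.
\end{proof}

Since $\R^3\subset\R^k$, Theorems~\ref{thm:exist} and~\ref{thm:counter} together give the full range of exponents.

\begin{corollary}\label{cor:sharp}
Let $k\ge3$, $p\ge1$ and $0<\alpha\le1$.
\begin{compactenum}
\item Every rectifiable embedded circle in $\R^k$ whose unit tangent has finite $p$-variation has an inscribed square-like quadrilateral if and only if $p\le1+\sqrt3$.
\item Every piecewise $C^{1,\alpha}$ embedded circle in $\R^k$ has an inscribed square-like quadrilateral if and only if $\alpha\ge(\sqrt3-1)/2$.
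\end{compactenum}
\end{corollary}

A second choice of parameters shows that keeping the arms apart does not help if the tangents are allowed to oscillate. It also shows that ``real-analytic'' cannot be replaced by ``$C^\infty$'' in Corollary~\ref{cor:classes}.

\begin{theorem}\label{thm:selfsimilar}
There is a bi-Lipschitz embedded circle in $\R^3$ with no inscribed square-like quadrilateral. It is also the image of an injective $C^\infty$ map of $S^1$ whose derivative vanishes at just one point.
\end{theorem}

\begin{proof}
Take $\epsilon_j=\delta_j=\delta_0$ and $w_j=\lambda^j$, where $\lambda=(1+\kappa\delta_0^2)^{-1/2}$. Then \eqref{eq:sequences} holds and Proposition~\ref{prop:none} applies. For $0\le t\le t_0$ we have $\gamma_\pm(\lambda t)=\lambda\gamma_\pm(t)$. Hence $w(t)\asymp t$. By~\eqref{eq:apart}, chords near the origin are comparable in length to the arcs they span, so the arclength parametrization is bi-Lipschitz. Self-similarity also gives $|\gamma_\pm^{(m)}(t)|\le C_mt^{1-m}$ for every $m$. It follows that all derivatives of $s\mapsto\gamma_\pm(e^{-1/|s|})$ tend to zero as $s\to0$. Using $\gamma_+$ for $s>0$ and $\gamma_-$ for $s<0$ gives the required $C^\infty$ parametrization near the origin.
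\end{proof}

We end with two comparisons with earlier work. The existence proofs for space curves in \cite{Stromquist,FTC} rule out small square-like quadrilaterals by a local condition, and a cusp violates such conditions. Theorem~\ref{thm:exist} does not rule them out. It shows that when they are absent, the cusp contributes nothing to the count. B.~Matschke~\cite{Matschke} describes the corresponding local contribution for plane curves as a mod~$2$ count of certain trapezoids.

Second, the authors of~\cite{FTC} point out that no family of curves was known in which all the inscribed square-like quadrilaterals shrink away. Any sequence of smooth embeddings converging uniformly to $\Gamma$ is such a family for the quadrilaterals in cyclic order, by Lemma~\ref{lem:limit}(1).

\section{Future Directions}

The curves of Theorems~\ref{thm:counter} and~\ref{thm:selfsimilar} are graphs, with arbitrarily small Lipschitz constant, over rectifiable Jordan curves in the horizontal plane. Those plane curves have inscribed squares by~\cite{AI}. So that theorem is not stable under small Lipschitz deformations out of the plane, and any proof of Toeplitz's conjecture must use planarity in an essential way. Our construction gives no evidence against the planar conjecture, since the term of~\eqref{eq:S} which drives it vanishes for plane curves.

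Theorem~\ref{thm:selfsimilar} suggests a quantitative question. Our bi-Lipschitz example is very thin, so the ratio of arclength to chord length on it is very large. It would be interesting to find the infimum of this distortion over all curves with no inscribed square-like quadrilateral, and to know whether it depends on $k\ge3$.

\appendix

\section{The defect of an oscillating strip}\label{sect:expansion}

Here we carry out the expansion used in Section~\ref{sect:counter}.

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Since $\epsilon\le\delta$, the hypotheses give $v'=O(\delta)$ and $v''=O(\delta^2)$. The strip has slope $O(\delta)$, so Lemma~\ref{lem:balanced} gives $x=1+O(\delta)$ and $y,z,\bar Z=O(\delta)$. Put
\[
t_\pm=t\pm x,\qquad s_\pm=y\pm z,\qquad s=\max(|s_+|,|s_-|),\qquad R_\pm=\bar Y\pm\bar Z .
\]
The vertices $\bfp_2,\bfp_3$ lie over $t_++s_+$ and $t_+-s_+$. The vertices $\bfp_1,\bfp_4$ lie over $t_-+s_-$ and $t_--s_-$. Taylor's theorem at $t_\pm$ gives
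\begin{align}
R_\pm&=v(t_\pm)+s_\pm c'(t_\pm)+O(\epsilon s^3+\delta^2s^2),\label{eq:R}\\
2\bar X&=c(t_+)-c(t_-)+s_+v'(t_+)-s_-v'(t_-)+O\bigl((\epsilon+\delta^2)s^2\bigr).\label{eq:Xbar}
\end{align}
The equations $X\cdot(Y\pm Z)=0$ read
\begin{equation}\label{eq:s}
s_\pm=-\bar X\cdot R_\pm/x .
\end{equation}

We first improve our bounds. By \eqref{eq:s}, $s=O(|\bar X|)$, and by~\eqref{eq:Xbar}, $\bar X=O(\epsilon+\delta s)$. So $s$ and $\bar X$ are both $O(\epsilon)$. Next, $s_+-s_-=-2\bar X\cdot\bar Z/x=O(\epsilon\delta)$. It follows that
\[
s_+v'(t_+)-s_-v'(t_-)=(s_+-s_-)\,v'(t_+)+s_-\bigl(v'(t_+)-v'(t_-)\bigr)=O(\epsilon\delta^2).
\]
Averaging the two equations~\eqref{eq:R} gives $\bar Y=v(t)+O(\delta^2)$. Hence
\[
x^2=|\bar Y|^2+y^2-|\bar X|^2=1+O(\delta^2),
\]
and $t_\pm=t\pm1+O(\delta^2)$. Now \eqref{eq:Xbar}, \eqref{eq:R} and~\eqref{eq:s} give, in turn,
\[
\bar X=q+O(\epsilon\delta^2),\qquad R_\pm=n(t\pm1)+O(\delta^2),\qquad s_\pm=-q\cdot n(t\pm1)+O(\epsilon\delta^2),
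\]
where $q=q(t)$. The remainder in~\eqref{eq:R} is $O(\epsilon^2\delta^2)$, and so is $w(t_\pm)^2-w(t\pm1)^2$. Therefore
\begin{align*}
|Y\pm Z|^2=s_\pm^2+|R_\pm|^2
&=w(t_\pm)^2+s_\pm^2+2s_\pm\,c'(t_\pm)\cdot v(t_\pm)+O(\epsilon^2\delta^2)\\
&=w(t\pm1)^2+\bigl(\Pi(t\pm1)\,q\bigr)\cdot\bigl(q-2c'(t\pm1)\bigr)+O(\epsilon^2\delta^2).
\end{align*}
We subtract these two equations, using $\Pi(t\pm1)=\Pi\pm\Pi'+O(\delta^2)$ and $c'(t\pm1)=\tilde q\pm q'$. The result is
\[
4r^2h=4\,Y\cdot Z=w(t+1)^2-w(t-1)^2-4(\Pi q)\cdot q'+(\Pi'q)\cdot(2q-4\tilde q)+O(\epsilon^2\delta^2).
\]
Finally, $\bigl((q\cdot n)^2\bigr)'=2(\Pi q)\cdot q'+(\Pi'q)\cdot q$, so the two terms containing $q$ add up to~$S$.
\end{proof}

\end{document}
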